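\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\zed}{{\mathbb Z}}
\newcommand{\zedfin}{\zed_{\rm fin}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\shift}{\mathcal{S}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Jbar}{\overline{J}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rgr}{gr-\!}
\DeclareMathOperator{\rmod}{mod-\!}

\title[The graded equivalence class of the Weyl algebra]
{The graded equivalence class of the Weyl algebra: a short proof}
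\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sierra showed that, up to graded Morita equivalence, the $\zed$-graded rings
with the same graded module category as the first Weyl algebra are certain
idealizers in generalized Weyl algebras, one for each necklace of black and
white beads. We give a short proof, valid over any field of characteristic $0$.
It rests on one identity between products of linear polynomials. This identity
is the multiplication table both of the idealizers and of the maps between
indecomposable projective modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Let $k$ be a field of characteristic $0$, and give the Weyl algebra
$A = k\ang{x,y}/(xy-yx-1)$ the grading with $\deg x = 1$ and $\deg y = -1$.
Two $\zed$-graded rings are {\em graded equivalent} if their categories of
graded modules are equivalent. Morita theory supplies the obvious examples: a
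graded ring is graded equivalent to the endomorphism ring of any graded
progenerator. Sierra \cite{Si} discovered that $A$ is graded equivalent to many
other rings, some of them not even simple, and she found all of them.

To state her result, put $f_I = \prod_{j \in I}(z+j) \in k[z]$ for each finite
set $I \subseteq \zed$. An {\em admissible pair} $(J,n)$ consists of an integer
$n \geq 1$ and a subset $J$ of $\{0, \ldots, n-1\}$. Given such a pair, let
$\Jbar = \{0, \ldots, n-1\} \smallsetminus J$, and let $W$ be the algebra with
generators $X, Y, z$, of degrees $1, -1, 0$, and relations
\[ Xz = (z+n)X, \quad Yz = (z-n)Y, \quad XY = f_{\Jbar}(z), \quad
   YX = f_{\Jbar}(z-n). \]
Set
\[ S(J,n) = k[z] + f_J W \subseteq W. \]
Note that $S(\emptyset,1) \cong A$, via $X \mapsto x$, $Y \mapsto y$,
$z \mapsto xy$. Admissible pairs $(J,n)$ and $(J',n')$ have the same
{\em necklace type} if $n' = n$ and $J' \equiv J + c \pmod n$ for some integer
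$c$.

\begin{theorem}[Sierra {\cite[Theorem~6.3]{Si}}]\label{ithm}
A graded ring is graded equivalent to $A$ exactly when it is graded Morita
equivalent to one of the rings $S(J,n)$. Two of these rings are graded Morita
equivalent exactly when their admissible pairs have the same necklace type.
\end{theorem}

\begin{corollary}
Nonempty necklaces of black and white beads, taken up to rotation, parameterize
the graded Morita equivalence classes within the graded equivalence class of
$A$. \qed
\end{corollary}

The original proof, in which $k$ is algebraically closed, is the only one we
know of. It has three stages. A theory of twisted endomorphism rings reduces the
problem to conjugacy in the Picard group of $\rgr A$. This group is then
computed, using the graded simple modules, their extensions, results on Zhang
twists, and a family of involutions of $\rgr A$. Finally, a twisted endomorphism
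ring is calculated for each relevant conjugacy class. Smith \cite{Sm} later gave
another treatment of the second stage. He showed that $\rgr A$ is the graded
module category of the commutative ring $k[z][\sqrt{z-j} \mid j \in \zed]$,
graded by the finite subsets of $\zed$, and he recomputed the Picard group from
that ring and its graded simple modules. Won \cite{W1,W2} extended parts of both
papers to generalized Weyl algebras.

The proof given here uses no simple modules, Ext groups, twisted endomorphism
rings, or involutions, and it does not compute the Picard group. Its starting
point is the formula
\begin{equation}\label{eq-intro}
S(J,n) = \bigoplus_{m \in \zed} f_{H \smallsetminus (H+mn)}\, k[z]\, t^m,
\qquad H = J \cup (\Jbar + n\zed_{\geq 0}), \quad tz = (z+n)t.
\end{equation}
This shows that all the $S(J,n)$, and $A$ among them, have the same modules as a
single category $\C$, whose morphism spaces are the ideals
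$f_{I \smallsetminus K}k[z]$. If $S$ is graded equivalent to $A$, the shift
functor of $S$ permutes the indecomposable projective $\C$-modules, and this
permutation gives a necklace. It also determines, up to scalars, the
multiplication table of the endomorphism ring of each indecomposable graded
projective $S$-module. For a well-chosen module, the table is that of
\eqref{eq-intro}. The only outside input is general Morita theory.

Several ingredients come from earlier work. The labeling of projectives by
finite sets, the action of autoequivalences on $\zed$ by isometries, and the
parity count that produces the necklace are Sierra's \cite[Sections~4--6]{Si}.
For the comparison of graded rings through the maps between their shifts, see
\cite{Si2}. The category $\rmod \C$ is Smith's category written without square
roots. Lemma~\ref{lem-proj} corresponds to his observation that his ring is a
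graded principal ideal domain, and the equivalence $\rgr A \simeq \rmod \C$,
which we reprove along the way, is his theorem. Bell and Rogalski
\cite[Section~2]{BR} describe simple graded rings by formulas like
\eqref{eq-intro}, and obtain graded Morita equivalences by changing their data
by a coboundary. What we add is the uniform use of \eqref{eq-intro}, the direct
proof of Lemma~\ref{lem-auto}, and the recovery of the ring from the permutation
in Proposition~\ref{prop-ring}.

In Section~\ref{sec-proj} we define $\C$ and find its indecomposable projective
modules. In Section~\ref{sec-auto} we attach a necklace to each graded ring $S$
with $\rgr S \simeq \rmod \C$. In Section~\ref{sec-main} we prove
Theorem~\ref{ithm}.

We end the Introduction with our conventions. Graded rings are unital
$\zed$-graded $k$-algebras, and functors are $k$-linear. We write $\rgr S$ for
the category of all graded right $S$-modules, and $\hom$ for degree-preserving
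maps. As in \cite{Si}, shifts are defined by $M\ang{m}_j = M_{j-m}$, and
$\shift$ is the functor $M \mapsto M\ang{1}$. The endomorphism ring of a
finitely generated graded module $Q$ is then
\[ \End_S(Q) = \bigoplus_{m \in \zed} \hom(Q\ang{m}, Q), \qquad
   ab = a \circ b\ang{l} \ \text{ for $a$ of degree $l$}. \]
A graded ring $S'$ is {\em graded Morita equivalent} to $S$ if
$S' \cong \End_S(Q)$ as graded rings, for a graded module $Q$ that is a
progenerator of $\rmod S$. This is an equivalence relation, and $\Hom_S(Q,-)$ is
an equivalence $\rgr S \to \rgr S'$ that commutes with shifting
\cite[Section~5]{GG}. We write $\Phi^{-1}$ for a quasi-inverse of an equivalence
$\Phi$. Finally, $\sd$ denotes symmetric difference, and $\zedfin$ is the group
of finite subsets of $\zed$ under $\sd$.

\section{Projective modules over a category of finite sets}\label{sec-proj}

In this section we introduce the category $\C$ and prove the two facts that we
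need about its projective modules.

A {\em module} over a small $k$-linear category $\mathcal{P}$ is a contravariant
functor from $\mathcal{P}$ to vector spaces, and $\rmod \mathcal{P}$ is the
category of modules. We write $\hom$ for its morphisms as well. A module is
{\em finitely generated} if it is a quotient of a finite direct sum of
representable functors. Both here and in $\rgr S$, an object is finitely
generated if and only if it is not a directed union of proper subobjects, so
equivalences preserve finite generation. We use the following standard form of
Morita's theorem.

\begin{theorem}[Freyd; see {\cite[Theorem~3.1]{Mi}}]\label{thm-Freyd}
Let $\mathcal{A}$ be a $k$-linear abelian category with direct sums. Let
$(P_\lambda)$ be a generating family of projective objects such that each
$\hom(P_\lambda,-)$ preserves direct sums. Let $\mathcal{P}$ be the category
whose objects are the indices $\lambda$ and whose morphism spaces are the
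$\hom(P_\mu,P_\lambda)$. Then $M \mapsto (\lambda \mapsto \hom(P_\lambda,M))$ is
an equivalence $\mathcal{A} \to \rmod \mathcal{P}$. \qed
\end{theorem}

In particular, suppose that two module categories are generated by families
$(P_m)$ and $(P'_m)$ of finitely generated projectives. Then any linear
bijections $\hom(P_j,P_i) \to \hom(P'_j,P'_i)$ that respect composition are
induced by an equivalence $\Phi$ together with isomorphisms
$\Phi P_m \cong P'_m$.

Here is the identity on which the proof rests. If $I, K, L \subseteq \zed$ have
finite pairwise symmetric differences, then
\begin{equation}\label{eq-table}
f_{I \smallsetminus K}\, f_{K \smallsetminus L}
   = f_{(I \sd K) \cap (K \sd L)}\, f_{I \smallsetminus L}.
\end{equation}
Indeed, if $j \in (I \sd K) \cap (K \sd L)$, then $z+j$ occurs once on the left
and does not occur in $f_{I \smallsetminus L}$. Otherwise $K$ agrees at $j$ with
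$I$ or with $L$, and $z+j$ occurs as often on the left as in
$f_{I \smallsetminus L}$. What matters is that the first factor on the right
depends only on symmetric differences.

\begin{defn}
The category $\C$ has the finite subsets of $\zed$ as its objects. The morphisms
from $K$ to $I$ are the elements of the ideal $f_{I \smallsetminus K}k[z]$, and
composition is multiplication. We write $P_I$ for the module represented by $I$,
so that $P_I(M) = f_{I \smallsetminus M}k[z]$ for $M \in \zedfin$.
\end{defn}

The $P_I$ are finitely generated projectives that generate $\rmod \C$, and each
is a submodule of $P_\emptyset$. By Yoneda's lemma,
$\hom(P_K,P_I) = f_{I \smallsetminus K}k[z]$, acting by multiplication. In
particular $\hom(P_I,P_I) = k[z]$, so $P_I$ is indecomposable, and
\begin{equation}\label{eq-trace}
\hom(P_K,P_I) \circ \hom(P_I,P_K) = f_{I \sd K}\,k[z].
\end{equation}
It follows that the $P_I$ are pairwise nonisomorphic.

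\begin{lemma}\label{lem-gen}
A nonempty family $(P_{I_\lambda})$ generates $\rmod \C$ if and only if
$\bigcup_{\lambda,\mu} (I_\lambda \sd I_\mu) = \zed$. In particular, no finite
family does.
\end{lemma}

\begin{proof}
The family generates if and only if, for every $K$, the identity of $P_K$ is a
sum of maps that factor through members of the family. By \eqref{eq-trace}, this
says that the polynomials $f_{K \sd I_\lambda}$ have no common factor; that is,
$\bigcap_\lambda (K \sd I_\lambda) = \emptyset$. An integer in
$I_\lambda \sd I_\mu$ never lies in this intersection. Any other integer $j$
belongs to all of the $I_\lambda$ or to none of them, and then it lies in the
intersection for $K = \emptyset$ or $K = \{j\}$, respectively.
\end{proof}

\begin{lemma}\label{lem-proj}
Every indecomposable finitely generated projective $\C$-module $Q$ is isomorphic
to some $P_I$.
\end{lemma}

\begin{proof}
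For $0 \neq p \in k[z]$, let $Z(p) = \{ j \in \zed \mid p(-j) = 0\}$. We claim
that if $p$ and $q$ are nonzero and coprime, then inside $P_\emptyset$ we have
\[ pP_I + qP_K = P_L, \qquad \text{where }
   L = (I \cup Z(p)) \cap (K \cup Z(q)). \]
The value of the left side at $M$ is generated by the greatest common divisor of
$pf_{I \smallsetminus M}$ and $qf_{K \smallsetminus M}$. A common monic
irreducible factor fails to divide one of $p$ and $q$. It therefore equals $z+j$
for some $j \notin M$, and it occurs only once in the greatest common divisor.
For $j \notin M$, the factor $z+j$ is common exactly when $j \in L$. So the
greatest common divisor is $f_{L \smallsetminus M}$, as claimed.

Since $Q$ is a summand of a finite direct sum of modules
$P_I \subseteq P_\emptyset$, there is a nonzero map $Q \to P_\emptyset$, and its
image is a finite sum of submodules $pP_I$ with $p \neq 0$. Combine these two at
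a time, by taking out a common factor and applying the claim. The image then has
the form $dP_L \cong P_L$. This is projective, so it splits off $Q$, and
$Q \cong P_L$.
\end{proof}

\section{Autoequivalences and necklaces}\label{sec-auto}

By Lemma~\ref{lem-proj}, an autoequivalence $\F$ of $\rmod \C$ induces a
permutation $I \mapsto \F(I)$ of $\zedfin$, defined by $\F P_I \cong P_{\F(I)}$.
In this section we show that this permutation respects symmetric differences, up
to an isometry of $\zed$. When $\F$ comes from the shift functor of a graded
ring, we extract a necklace from it.

\begin{lemma}\label{lem-auto}
Let $\F$ be an autoequivalence of $\rmod \C$. There are $\varepsilon = \pm 1$
and $c \in \zed$ such that $\F$ acts on every ring $\hom(P_I,P_I) = k[z]$ by
$z \mapsto \varepsilon(z+c)$, and
\begin{equation}\label{eq-affine}
\F(I) \sd \F(K) = \gamma_\F(I \sd K) \quad \text{for all $I,K$, where }
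\gamma_\F(j) = \varepsilon j + c.
\end{equation}
Every pair $(\varepsilon,c)$ occurs.
\end{lemma}

\begin{proof}
Choose isomorphisms $\F P_I \cong P_{\F(I)}$. Then $\F$ gives an automorphism
$\tau_I$ of $k[z]$, from $\hom(P_I,P_I)$ to $\hom(P_{\F(I)},P_{\F(I)})$. It does
not depend on the choice, because $k[z]$ is commutative. Let $u: P_K \to P_I$ be
nonzero. Applying $\F$ to $zu = uz$ gives $\tau_I(z)\F(u) = \F(u)\tau_K(z)$ in
$k[z]$. Hence all the $\tau_I$ equal one automorphism $\tau$, say
$\tau(z) = \varepsilon(z+c)$ with $\varepsilon \in k^*$ and $c \in k$.

By \eqref{eq-trace}, $\tau(f_{I \sd K})$ is a scalar multiple of
$f_{\F(I) \sd \F(K)}$. Now $\tau(z+j) = \varepsilon(z + \gamma(j))$, where
$\gamma(j) = \varepsilon^{-1}j + c$. Comparing roots gives
$\F(I) \sd \F(K) = \gamma(I \sd K)$. Both $I \sd K$ and $\F(I) \sd \F(K)$ range
over all of $\zedfin$, so $\gamma(\zed) = \zed$. Thus $c \in \zed$ and
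$\varepsilon = \pm 1$.

Conversely, given $\varepsilon$ and $c$, the maps $I \mapsto \varepsilon I + c$
and $z \mapsto \varepsilon(z+c)$ define an automorphism of $\C$, and hence the
required autoequivalence.
\end{proof}

It follows from \eqref{eq-affine} that $\gamma_{\G\F} = \gamma_\G \gamma_\F$.

\begin{defn}
Let $S$ be a graded ring, let $\Phi: \rgr S \to \rmod \C$ be an equivalence, and
put $\F = \Phi \shift \Phi^{-1}$. For an admissible pair $(J,n)$, we say that
$\Phi$ has {\em type $(J,n)$} if $\gamma_\F(j) = j+n$ for all $j$, and there is
some $I \in \zedfin$ with
\[ I \sd \F(I) = D(J,n), \qquad \text{where }
   D(J,n) = \{0, \ldots, n-1\} \cup (J+n). \]
\end{defn}

\begin{proposition}\label{prop-necklace}
Let $S$ be a graded ring with $\rgr S \simeq \rmod \C$. Then some equivalence
$\rgr S \to \rmod \C$ has a type $(J,n)$. The types of all such equivalences are
precisely the admissible pairs with the same necklace type as $(J,n)$.
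\end{proposition}

\begin{proof}
Fix an equivalence $\Phi$, and let $\F = \Phi\shift\Phi^{-1}$. Up to
isomorphism, the other equivalences are the $\G\Phi$, where $\G$ is an
autoequivalence of $\rmod \C$. Passing to $\G\Phi$ replaces $\F$ by
$\G\F\G^{-1}$.

Suppose that $\gamma_\F^2$ is the identity. By \eqref{eq-affine},
$\F^2(I) = I \sd \F^2(\emptyset)$, and so $\F^4(I) = I$ for all $I$. Now
$\Phi S$ is a quotient of a finite direct sum of modules $P_I$, and the shifts
of $S$ generate $\rgr S$. Hence the finitely many corresponding modules
$P_{\F^m(I)}$ generate $\rmod \C$, contrary to Lemma~\ref{lem-gen}. Therefore
$\gamma_\F$ is translation by some $n \neq 0$. After conjugating, if necessary,
by an autoequivalence with $\varepsilon = -1$, we have $n \geq 1$.

Put $\delta(I) = I \sd \F(I)$. By \eqref{eq-affine},
\[ \delta(I) = \delta(\emptyset) \sd I \sd (I+n). \]
The sets $I \sd (I+n)$ form the subgroup of $\zedfin$ generated by the pairs
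$\{j, j+n\}$. This subgroup consists of the finite sets that meet each residue
class modulo $n$ in an even number of elements, and the sets $\delta(I)$ fill
out one of its cosets. The set $D(J,n)$ meets $i + n\zed$ twice if $i \in J$ and
once if $i \in \Jbar$, so each coset contains $D(J,n)$ for exactly one $J$. Thus
$\Phi$ has exactly one type $(J,n)$, and for every $I$ we have
\begin{equation}\label{eq-parity}
J = \{\, 0 \leq i < n \mid \#\bigl(\delta(I) \cap (i + n\zed)\bigr)
   \text{ is even} \,\}.
\end{equation}

Finally, let $\F' = \G\F\G^{-1}$, where $\gamma_\G(j) = \varepsilon j + c$. Then
$\gamma_{\F'}$ is translation by $\varepsilon n$, so $\G\Phi$ has a type if and
only if $\varepsilon = 1$. In that case
\[ \G(I) \sd \F'(\G(I)) = \G(I) \sd \G(\F(I)) = \delta(I) + c. \]
By \eqref{eq-parity}, the type of $\G\Phi$ is $(J',n)$ with
$J' \equiv J + c \pmod n$. Every $c$ occurs, by Lemma~\ref{lem-auto}.
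\end{proof}

\section{Recovering the ring from the necklace}\label{sec-main}

It remains to see that the type determines the ring, up to graded Morita
equivalence, and that every type occurs. Both facts are contained in the
following result.

\begin{proposition}\label{prop-ring}
Let $(J,n)$ be an admissible pair. A graded ring $S$ is graded Morita equivalent
to $S(J,n)$ if and only if there is an equivalence $\rgr S \to \rmod \C$ of type
$(J,n)$.
\end{proposition}

We first deduce the classification.

\begin{proof}[Proof of Theorem~\ref{ithm}]
Since $A \cong S(\emptyset,1)$, Proposition~\ref{prop-ring} gives
$\rgr A \simeq \rmod \C$. By the same proposition, any ring graded Morita
equivalent to some $S(J,n)$ is then graded equivalent to $A$. Conversely, let
$S$ be graded equivalent to $A$. By Propositions~\ref{prop-necklace} and
\ref{prop-ring}, the pairs $(J,n)$ for which $S$ is graded Morita equivalent to
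$S(J,n)$ make up exactly one necklace type. In particular there is such a pair,
which proves the first assertion. Taking $S = S(J',n')$ proves the second.
\end{proof}

To prove Proposition~\ref{prop-ring}, we write down the multiplication table of
$R = S(J,n)$. Let $T = k[z][t,t^{-1}]$ be the skew Laurent ring with
$tz = (z+n)t$ and $\deg t = 1$, so that $t f_I = f_{I+n}t$. The elements
$X = f_{\Jbar}\,t$ and $Y = t^{-1}$ satisfy the relations of $W$. Those
relations show that $W$ is spanned over $k[z]$ by $1, X, Y, X^2, Y^2, \ldots$,
whose images in $T$ are linearly independent over $k[z]$. Thus $W \subseteq T$,
and for $m > 0$ we have
\[ R_m = f_J\, f_{\Jbar} f_{\Jbar + n} \cdots f_{\Jbar + (m-1)n}\, k[z]\,t^m,
   \qquad R_0 = k[z], \qquad R_{-m} = f_J\, k[z]\,t^{-m}. \]
Put $H = J \cup (\Jbar + n\zed_{\geq 0})$ and $H_m = H + mn$. These three
formulas say that, for all $m \in \zed$,
\[ R_m = k[z]\,s_m, \qquad \text{where } s_m = f_{H_0 \smallsetminus H_m}t^m. \]
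This is \eqref{eq-intro}. Since
$s_l s_m = f_{H_0 \smallsetminus H_l} f_{H_l \smallsetminus H_{l+m}} t^{l+m}$,
the identity \eqref{eq-table} gives
\begin{equation}\label{eq-mult}
s_m z = (z+mn)s_m, \qquad s_l s_m = e_{l,m}\,s_{l+m},
\end{equation}
where $e_{l,m} = f_{(H_0 \sd H_l) \cap (H_l \sd H_{l+m})}$. Directly from the
definition of $H$, we also have
\begin{equation}\label{eq-step}
H_m \sd H_{m+1} = D(J,n) + mn.
\end{equation}
The sets \eqref{eq-step} cover $\zed$. So by Lemma~\ref{lem-gen}, the modules
$P_{I_m}$ generate $\rmod \C$ whenever $(I_m)_{m \in \zed}$ is a sequence in
$\zedfin$ satisfying
\begin{equation}\label{eq-match}
I_l \sd I_m = H_l \sd H_m \quad \text{for all } l, m \in \zed.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-ring}]
$(\Rightarrow)$ Graded Morita equivalences commute with shifting, so we may
assume that $S = R$. The finite sets $I_m = H_0 \sd H_m$ satisfy
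\eqref{eq-match}. We have $\hom(R\ang{j},R\ang{i}) = R_{j-i}$, acting by left
multiplication. Consider the bijections
\[ R_{j-i} \longrightarrow f_{H_i \smallsetminus H_j}k[z] \longrightarrow
   f_{I_i \smallsetminus I_j}k[z] = \hom(P_{I_j},P_{I_i}). \]
The first is $a \mapsto t^i a t^{-j}$, and the second is the $k[z]$-linear map
with $f_{H_i \smallsetminus H_j} \mapsto f_{I_i \smallsetminus I_j}$. The first
clearly respects composition, and the second does so by \eqref{eq-table} and
\eqref{eq-match}. By Theorem~\ref{thm-Freyd}, the composites are induced by an
equivalence $\Phi: \rgr R \to \rmod \C$ with $\Phi(R\ang{m}) \cong P_{I_m}$.

Let $\F = \Phi\shift\Phi^{-1}$. The functor $\Phi$ sends left multiplication by
$z$ on $R\ang{i}$ to $z + in$. Thus $\F$ acts on $k[z]$ by $z \mapsto z+n$, and
$\gamma_\F(j) = j+n$. Moreover, $I_0 \sd \F(I_0) = I_0 \sd I_1 = D(J,n)$. So
$\Phi$ has type $(J,n)$.

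$(\Leftarrow)$ Let $\Phi$ have type $(J,n)$, and let
$\F = \Phi\shift\Phi^{-1}$. Choose $I$ with $I \sd \F(I) = D(J,n)$, and put
$I_m = \F^m(I)$. By \eqref{eq-affine} and \eqref{eq-step},
$I_m \sd I_{m+1} = H_m \sd H_{m+1}$ for all $m$, and \eqref{eq-match} follows by
telescoping.

Let $Q = \Phi^{-1}P_I$. This is a finitely generated graded projective module
with $\Phi(Q\ang{m}) \cong P_{I_m}$, so its shifts generate $\rgr S$. In
particular $S$ is a quotient of a direct sum of shifts of $Q$, and $Q$ is a
progenerator of $\rmod S$. It therefore suffices to show that $B = \End_S(Q)$ is
isomorphic to $R$.

Fix isomorphisms $\Phi(Q\ang{m}) \cong P_{I_m}$, and use them to identify
$\hom(Q\ang{j},Q\ang{i})$ with $f_{I_i \smallsetminus I_j}k[z]$. Then
$B_0 = k[z]$, and $B_m$ is a free left $k[z]$-module on the element
$b_m = f_{I_0 \smallsetminus I_m}$. By Lemma~\ref{lem-auto}, the endomorphism
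$z\ang{m}$ of $Q\ang{m}$ is $z+mn$. The map $b_m\ang{l}$ generates
$\hom(Q\ang{l+m},Q\ang{l})$ over $\hom(Q\ang{l},Q\ang{l}) = k[z]$, so it is a
nonzero scalar multiple of $f_{I_l \smallsetminus I_{l+m}}$. Hence, by
\eqref{eq-table} and \eqref{eq-match},
\[ b_m z = (z+mn)b_m, \qquad b_l b_m = c_{l,m}\,e_{l,m}\,b_{l+m} \]
for some $c_{l,m} \in k^*$. Apart from the scalars, this is the table
\eqref{eq-mult}.

We remove the scalars by the usual argument that $H^2(\zed,k^*)$ is trivial.
Since $b_0 = 1$, we have $c_{0,m} = c_{1,0} = 1$. Rescale $b_2, b_3, \ldots$ in
turn, and then $b_{-1}, b_{-2}, \ldots$ in turn, so that $c_{1,m} = 1$ for all
$m$. The $e_{l,m}$ are monic, so comparing leading coefficients in
$(b_1b_l)b_m = b_1(b_lb_m)$ gives $c_{l+1,m} = c_{l,m}$. Thus all
$c_{l,m} = 1$, and the left $k[z]$-linear map $b_m \mapsto s_m$ is an
isomorphism of graded rings $B \to R$.
\end{proof}

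\begin{example}
The two colors of bead can be seen in $H$, which meets each residue class modulo
$n$ in either a half-line or a single point. Let $n=1$. The half-line
$H = \zed_{\geq 0}$ gives $A$, and the point $H = \{0\}$ gives the idealizer
$k[z] + zT$. For $m > 0$, the $m$th shifts of these two rings correspond to
$P_{\{0,\ldots,m-1\}}$ and to $P_{\{0,m\}}$, respectively. Sierra's equivalence
between the Weyl algebra and this idealizer is thus a change from one generating
family of $\rmod \C$ to another.
\end{example}

\begin{remark}
We have not used the general criterion \cite[Theorem~1.5]{Si}, but it too
follows from Theorem~\ref{thm-Freyd}, by a condensed form of Sierra's argument.
Let $R$ now be any graded ring, $\F$ an autoequivalence of $\rgr R$, and $P$ a
finitely generated graded projective module such that the modules
$P_m = \F^m P$ generate $\rgr R$. Using isomorphisms $\F P_m \cong P_{m+1}$,
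regard $\F$ as giving bijections
$\beta: \hom(P_j,P_i) \to \hom(P_{j+1},P_{i+1})$. The twisted endomorphism ring
is $E = \bigoplus_m \hom(P_m,P_0)$, with $ab = a \circ \beta^l(b)$ for
$a \in E_l$. The criterion says that these rings $E$ are exactly the rings
graded equivalent to $R$.

Indeed, the bijections $\beta^i: E_{j-i} \to \hom(P_j,P_i)$ respect composition,
so $\rgr E \simeq \rgr R$. Conversely, given an equivalence
$\Psi: \rgr S \to \rgr R$, take $P = \Psi S$ and $\F = \Psi\shift\Psi^{-1}$.
Working outward from $m=0$, choose isomorphisms $P_m \cong \Psi(S\ang{m})$
compatible with $\F P_m \cong P_{m+1}$ and $\F\Psi \cong \Psi\shift$. They turn
$\beta$ into the shift, and so $E \cong \End_S(S) = S$.
\end{remark}

\end{document}
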